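\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Locally Nash-Optimal and Group Fair Allocations\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An allocation of indivisible goods among agents with additive utilities is \emph{locally Nash-optimal} if no transfer of a single good raises the product of the utilities of the two agents involved. Conitzer, Freeman, Shah and Vaughan showed that such allocations satisfy both of their notions of group fairness up to one good. They computed them in pseudo-polynomial time and left polynomial time open. We give a deterministic polynomial time algorithm that finds an exact local Nash optimum for any number of agents. The allocation it finds also has at least half of the maximum Nash welfare.

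On some instances no market equilibrium is group fair up to one good in both senses. Our algorithm therefore uses a sequence of price vectors, one for each good, which confine the utility of every agent to a nested sequence of intervals. Each price vector is a fixed point of a monotone map, and we compute it with the recent algorithm for contractions in the maximum norm.
\end{abstract}

\section{Introduction}
\label{sec.intro}

Maximizing the product of the agents' utilities is a standard way of dividing goods fairly. For divisible goods and additive utilities, the maximum is a market equilibrium \cite{EG} and can be found efficiently. For indivisible goods, the maximum is still Pareto optimal and envy-free up to one good (EF1) \cite{CKM}, but finding it is APX-hard \cite{Lee}.

Conitzer, Freeman, Shah and Vaughan \cite{CFSV} discovered that much of this fairness is already present at a \emph{local} maximum, where the only allowed move is to hand one good to another agent. They introduced two notions of group fairness up to one good, GF1A and GF1B. Both strengthen EF1 by comparing every group of agents with every other group. They proved that local optima satisfy both notions and that local search reaches one in pseudo-polynomial time, and they left polynomial time computation open. Finding a local optimum is a problem of the kind captured by the class PLS \cite{JPY}, where many natural problems are complete.

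We show that this problem can be solved exactly in polynomial time (Theorem \ref{thm.main}). Consequently, an allocation that is both GF1A and GF1B can be computed in polynomial time. To our knowledge, no polynomial time algorithm was known even for GF1A alone.

In addition, the Nash welfare of our allocation, i.e., the geometric mean of the utilities, is at least half of the maximum. This does not follow from local optimality. If each of two agents holds one good, worth $1$ to her and $U$ to the other agent, then the allocation is locally optimal and loses a factor of $U$. Better factors are known when local optimality is not required, namely $e^{1/e}+\varepsilon$ \cite{BKV} and a recent improvement on it \cite{Vis}.

\subsection{Markets and load balancing}
\label{sec.earlier}

Two lines of earlier work come close to the problem.

The first uses prices. Barman, Krishnamurthy and Vaish \cite{BKV} look for an integral market equilibrium in which the agents spend equal amounts up to one good, and obtain an EF1 and Pareto optimal allocation in pseudo-polynomial time. A recent preprint \cite{Chores} includes a strongly polynomial algorithm for EF1 and fractionally Pareto optimal allocations of goods, and also uses fixed point computations. An equilibrium with equal spending up to one good is GF1B, by the counting argument of Section \ref{sec.appl}. The first phase of our algorithm finds essentially such an equilibrium, and we claim no novelty for that phase. However, equilibria cannot give GF1A or local optimality. Section \ref{sec.single} presents an instance with three agents in which every fractionally Pareto optimal allocation violates GF1A.

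The second is selfish load balancing. If all agents have the same values, a local Nash optimum is the same thing as a pure Nash equilibrium on identical machines, and one is found by placing the largest job first \cite{FKK}. If each good has a common value, but is worthless to some of the agents, the problem becomes that of restricted parallel links. This case was solved by Gairing, L\"ucking, Mavronicolas and Monien \cite{GLMM}. We borrow from these algorithms the idea of settling large items first while keeping the loads within bounds. With general values, though, the goods have no order of size. Which good is largest depends on the final utilities, and these are what we are trying to find.

\subsection{One price vector for each good}
\label{sec.idea}

Give each agent $i$ a \emph{level} $t_i>0$. Let her bid $v_{ig}/t_i$ for a good $g$ that she values at $v_{ig}$, and give each good to a highest bidder. The winning bid is the price of the good. Let $\alpha$ be the highest price, and call the interval $[t_i,(1+\alpha)t_i]$ the \emph{window} of agent $i$. If every agent's utility lies in her window, then no transfer of a good of price $\alpha$ raises the Nash product; see Section \ref{sec.test}.

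So we freeze one such good with its owner and continue with the remaining goods. The frozen goods act as endowments. For divisible goods, a Nash product with constant offsets corresponds to a market in which each agent's value per unit of money equals her offset utility \cite{Vaz}. Our levels play the role of these ratios.

The difficulty is that later reallocations must keep every utility inside all the earlier windows. We handle it by making this requirement part of the next equilibrium. An agent raises her level until one of two things happens: the goods she wins would no longer support a higher level, or the top of her new window reaches the top of her old one. The agents stopped in the second way are those whose levels grew by the largest factor. By the usual gross substitutes argument, they can only have lost goods, so they too lie in their new windows.

Both stopping rules are monotone in the levels, and they are nonexpansive on a logarithmic scale. Hence the new levels can be found by OpenAI's algorithm for contractions in the maximum norm \cite{OpenAI,Fearnley}. This algorithm, stated as Theorem \ref{thm.contraction}, is the only substantial result that we use without proof.

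\section{Local Nash Optima}
\label{sec.local}

Let $N$ be a set of $n\ge 2$ agents and $G$ a set of $m\ge 1$ indivisible goods. Agent $i$ has value $u_{ig}\ge 0$ for good $g$, and $u_i(S)=\sum_{g\in S}u_{ig}$. The values are rationals written in binary. After scaling, we may assume that they are integers. We discard goods that nobody values. An \emph{allocation} is a partition $A=(A_i)_{i\in N}$ of $G$, in which bundles may be empty.

Following \cite{CFSV}, $A$ is \emph{locally Nash-optimal} if, for all $i\ne j$ and $g\in A_j$, we have $u_{jg}>0$ and
\[ u_i(A_i)\,u_j(A_j)\ \ge\ \big(u_i(A_i)+u_{ig}\big)\big(u_j(A_j)-u_{jg}\big). \]
On expanding the product, this inequality becomes
\begin{equation}
\label{eq.local}
u_{jg}\,\big(u_i(A_i)+u_{ig}\big)\ \ge\ u_{ig}\,u_j(A_j).
\end{equation}
In words, each good forms at least as large a share of its owner's utility as it would of any other agent's.

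\section{An Application to Group Fairness}
\label{sec.appl}

A vector \emph{dominates} another if it is at least as large in every coordinate and larger in some coordinate. A \emph{redistribution} of a set of goods among a group $S\subseteq N$ is a partition $(B_i)_{i\in S}$ of that set with $u_i(B_i)>0$ for all $i\in S$. In the following definitions from \cite{CFSV}, $S$ and $T$ range over all nonempty groups, which may overlap.

\begin{description}
\item[GF1A.] For every redistribution $(B_i)_{i\in S}$ of $\bigcup_{j\in T}A_j$, there are goods $g_i\in B_i$ such that $\big(\frac{|S|}{|T|}u_i(B_i)\big)_{i\in S}$ does not dominate $\big(u_i(A_i\cup\{g_i\})\big)_{i\in S}$.

\item[GF1B.] One can delete at most one good from each bundle $A_j$, $j\in T$, leaving $A_j^-$, so that for every redistribution $(B_i)_{i\in S}$ of $\bigcup_{j\in T}A_j^-$, the vector $\big(\frac{|S|}{|T|}u_i(B_i)\big)_{i\in S}$ does not dominate $\big(u_i(A_i)\big)_{i\in S}$.
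\end{description}

We include the short proof of the next theorem for completeness.

\begin{theorem}[\cite{CFSV}]
\label{thm.gf}
Every locally Nash-optimal allocation is GF1A and GF1B.
\end{theorem}

\begin{proof}
For GF1A, give $g\in A_j$ the price $p_g=u_{jg}/u_j(A_j)$. Let $g_i$ be the good of $B_i\setminus A_i$ that $i$ values most, or any good of $B_i$ if $B_i\subseteq A_i$. Put $d_i=u_i(A_i\cup\{g_i\})$. Then $u_{ig}\le p_gd_i$ for all $g\in B_i$. This holds by (\ref{eq.local}) if $g\notin A_i$, and by the definition of $p_g$ otherwise.

For GF1B, delete from each nonempty bundle the good that its owner values most. Give $g\in A_j^-$ the price $p_g=u_{jg}/u_j(A_j^-)$, and put $d_i=u_i(A_i)$. For $i\ne j$, inequality (\ref{eq.local}) gives $u_{jg}d_i\ge u_{ig}(u_j(A_j)-u_{jg})\ge u_{ig}u_j(A_j^-)$. So again $u_{ig}\le p_gd_i$, and this is immediate for $i=j$.

In both cases $0<u_i(B_i)\le d_i\sum_{g\in B_i}p_g$. Domination would force each $B_i$ to cost at least $|T|/|S|$, and one of them to cost more. But the redistributed goods cost at most $|T|$ in total.
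\end{proof}

\section{Markets with Endowments}
\label{sec.market}

A \emph{market with endowments} has agents $N$, goods $G$, integer values $v_{ig}\ge0$ and integer endowments $b_i\ge 1$. Every good has positive value for some agent. Put
\[ V_i(S)=b_i+\sum_{g\in S}v_{ig},\qquad W=\max_{i}V_i(G)\ge 2 . \]
A good $g\in A_j$ is \emph{stable} in the allocation $A$ if $v_{jg}>0$ and
\begin{equation}
\label{eq.stable}
v_{jg}\,\big(V_i(A_i)+v_{ig}\big)\ \ge\ v_{ig}\,V_j(A_j)\qquad\text{for all } i\ne j .
\end{equation}
We say that $A$ \emph{solves} the market if every good is stable and $2^n\prod_iV_i(A_i)\ge\prod_iV_i(B_i)$ for every allocation $B$.

\subsection{The reduction}

Given an instance as in Section \ref{sec.local}, let $U=\max_iu_i(G)$ and $C=(2U+2)^n+1$. Form the market with $v_{ig}=Cu_{ig}$ and $b_i=1$. Its size is polynomial in that of the instance.

\begin{lemma}
\label{lem.reduce}
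An allocation that solves this market is locally Nash-optimal for $u$, and has at least half of the maximum Nash welfare.
\end{lemma}

\begin{proof}
Dividing (\ref{eq.stable}) by $C^2$ gives
$u_{jg}(u_i(A_i)+u_{ig})+u_{jg}/C\ge u_{ig}u_j(A_j)$.
Since $u_{jg}/C<1$ and the other terms are integers, (\ref{eq.local}) follows. Next, for every allocation $B$,
\[ \prod_iu_i(B_i)\ \le\ 2^n\prod_i\Big(u_i(A_i)+\frac1C\Big)\ \le\ 2^n\prod_iu_i(A_i)+\frac{2^n(U+1)^n}{C}. \]
The last term is less than $1$, so it can be dropped by integrality.
\end{proof}

From now on we work with an arbitrary market with endowments.

\section{A Test for Stability}
\label{sec.test}

The following lemma makes the window condition of Section \ref{sec.idea} precise. It tolerates small relative errors, measured by
\[ \eta=\frac{1}{8nm^2W^n}. \]

\begin{lemma}
\label{lem.test}
Let $A$ be an allocation and $g\in A_j$. Suppose that there are positive numbers $\alpha$ and $(t_i)_{i\in N}$ such that
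\begin{align*}
V_i(A_i)&\ge e^{-\eta}\,t_i, & v_{ig}&\le e^{\eta}\,\alpha t_i\qquad\text{for all } i,\\
V_j(A_j)&\le e^{2\eta}\,(1+\alpha)t_j, & v_{jg}&\ge e^{-2\eta}\,\alpha t_j .
\end{align*}
Then $g$ is stable in $A$.
\end{lemma}

\begin{proof}
Clearly $v_{jg}>0$. The first line gives $v_{ig}/V_i(A_i)\le e^{2\eta}\alpha$. Together with the second line, this yields
\[ \frac{v_{ig}}{V_i(A_i)+v_{ig}}\ \le\ e^{2\eta}\frac{\alpha}{1+\alpha}\ \le\ e^{6\eta}\frac{v_{jg}}{V_j(A_j)} . \]
Hence
\[ v_{jg}\big(V_i(A_i)+v_{ig}\big)\ \ge\ (1-6\eta)\,v_{ig}V_j(A_j)\ \ge\ v_{ig}V_j(A_j)-6\eta W^2 . \]
Since $6\eta W^2<1$ and both sides of (\ref{eq.stable}) are integers, (\ref{eq.stable}) holds.
\end{proof}

The numbers $\alpha$ and $t_i$ may be different for different goods. Also, the test depends on the other goods only through the utilities that they produce.

\section{Finding Integer Fixed Points}
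\label{sec.fixed}

\begin{theorem}[{\cite[Theorem 8]{OpenAI}; see also \cite[Theorem 4.1]{Fearnley}}]
\label{thm.contraction}
Let $\kappa$ be a positive integer, and let $f:[0,1]^n\to[0,1]^n$ satisfy
$\|f(y)-f(y')\|_\infty\le(1-2^{-\kappa})\|y-y'\|_\infty$ for all $y,y'$.
Suppose that $f$ takes rational values at rational points and is given by a polynomial time evaluation procedure. Then a rational point $y$ with $\|f(y)-y\|_\infty\le 2^{-\kappa}$ can be found deterministically, in time polynomial in $n$, $\kappa$ and the cost of evaluating $f$.
\end{theorem}

We need exact fixed points of a map on integer vectors. We get them by interpolating the map in the manner of the Lov\'asz extension \cite{Lov}. Inequalities and floors of vectors are taken coordinatewise, and $\one$ is the all-ones vector.

\begin{lemma}
\label{lem.fixed}
Let $X\ge1$, let $D\subseteq\{0,\dots,X\}^n$ be a nonempty product of integer intervals, and let $F:D\to D$ be computable in polynomial time. Suppose that, for all $y,y'\in D$ and all integers $d\ge0$,
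\begin{equation}
\label{eq.mono}
y'\le y+d\one\quad\Longrightarrow\quad F(y')\le F(y)+d\one .
\end{equation}
Then a point $y\in D$ with $F(y)=y$ can be found in time polynomial in $n$, $\log X$ and the cost of evaluating $F$.
\end{lemma}

\begin{proof}
Extend $F$ to $\Z^n$ by first moving each coordinate to the nearest point of its interval. This preserves (\ref{eq.mono}). For $y\in\R^n$, define
\[ \hat F(y)=\int_0^1F(\lfloor y+\theta\one\rfloor)\,d\theta . \]
The vector $\lfloor y+\theta\one\rfloor$ takes at most $n+1$ values, so $\hat F$ can be evaluated exactly at rational points. The map $\hat F$ is monotone, and for real $d\ge0$,
\[ \hat F(y+d\one)-\hat F(y)=\int_0^d\big(F(\lfloor y+\theta\one\rfloor+\one)-F(\lfloor y+\theta\one\rfloor)\big)\,d\theta\ \le\ d\one . \]
Hence $\hat F$ is nonexpansive in the maximum norm. Let $\kappa=\lceil\log_2(4nX)\rceil$, and apply Theorem \ref{thm.contraction} to $f(y)=(1-2^{-\kappa})\hat F(Xy)/X$. Multiplying the output by $X$ gives a point $y$ with
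$\|\hat F(y)-y\|_\infty\le 2X2^{-\kappa}\le 1/(2n)$.

Fix $i$. On $[0,1)$, the function $\theta\mapsto F_i(\lfloor y+\theta\one\rfloor)$ is integer valued, nondecreasing and right-continuous. By (\ref{eq.mono}), it increases by at most $1$ in total. Such a function is determined by its mean, so it equals $\lfloor\hat F_i(y)+\theta\rfloor$. It therefore differs from $\lfloor y_i+\theta\rfloor$ on a set of measure at most $1/(2n)$.

It follows that for some $\theta$ the two functions agree for every $i$. For this $\theta$, the vector $\lfloor y+\theta\one\rfloor$ is a fixed point of $F$, and it lies in $D$ because all values of $F$ do. We find it by testing the at most $n+1$ candidates.
\end{proof}

\section{Details of the Algorithm}
\label{sec.alg}

\subsection{A logarithmic scale}
\label{sec.scale}

The algorithm represents a positive number $q$ by an integer close to $K\ln q$, where
\[ Q=8nm,\qquad E=Q\,2^{nm+1},\qquad K=E/\eta . \]
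These are integers with $O(nm+n\log W)$ bits. Logarithms and exponentials below are evaluated to polynomially many bits by a fixed deterministic procedure.

\medskip\noindent{\bf Utilities.}
For each integer $1\le q\le W$, let $\ell(q)$ be an integer within $1$ of $K\ln q$, with $\ell(1)=0$. It is computed when needed. The function $\ell$ is nondecreasing, because $K\ln(1+1/q)\ge K/W\ge2$ for $q<W$. Put
\[ \lambda_i(S)=\ell(V_i(S)),\qquad X=\ell(W). \]
Thus $\lambda_i$ is monotone under inclusion and takes values in $\{0,\dots,X\}$.

\medskip\noindent{\bf Scores.}
Each pair $(i,g)$ has a \emph{score} $a_{ig}$. If $v_{ig}=0$, then $a_{ig}=-\infty$. Give the other pairs distinct indices $\nu(i,g)\in\{0,\dots,nm-1\}$, and choose their initial scores to be integers with
\[ a_{ig}\equiv Q\,2^{\nu(i,g)}\pmod{Q\,2^{nm}},\qquad |a_{ig}-K\ln v_{ig}|\le E/2 . \]
A signed sum of the initial scores of a nonempty set of these pairs is then a nonzero multiple of $Q$. The algorithm never raises a score, and it lowers each score by at most $3(m+1)\le 6m$ in total. So at all times
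\begin{equation}
\label{eq.score}
|a_{ig}-K\ln v_{ig}|\le E\qquad\text{whenever } v_{ig}>0 .
\end{equation}

\medskip\noindent{\bf Widths.}
Let $h(z)=K\ln(1+e^{z/K})$. If $z$ represents $\alpha$, then $h(z)$ represents $1+\alpha$. We use only arguments with $|z|\le K\ln(2W)$. By (\ref{eq.score}), this range contains every finite $a_{ig}-s$ with $0\le s\le X$. On this range the slope of $h$ lies between $\frac1{2W+1}$ and $1-\frac1{2W+1}$.

For an integer $z$ in the range, compute $\tilde h(z)$ within $\frac{1}{4W+2}$ of $h(z)$, and put $\phi(z)=\lfloor\tilde h(z)\rfloor+E+3$. The increments of $\tilde h$ lie in $[0,1]$. Therefore, within the range,
\begin{equation}
\label{eq.phi}
\phi(z+1)-\phi(z)\in\{0,1\},\qquad h(z)+E+1\ \le\ \phi(z)\ \le\ h(z)+E+4 .
\end{equation}

\begin{lemma}
\label{lem.add}
If $\lambda_i(S)\le s$ and $a_{ig}-s\le z$, then $\lambda_i(S\cup\{g\})\le s+\phi(z)$.
\end{lemma}

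\begin{proof}
We have $V_i(S)\le e^{(s+E)/K}$ and, by (\ref{eq.score}), $v_{ig}\le e^{(s+z+E)/K}$. Hence $K\ln V_i(S\cup\{g\})\le s+E+h(z)$. Now use (\ref{eq.phi}).
\end{proof}

\subsection{The Invariant}

A run consists of $m$ \emph{phases}. Besides the scores, the algorithm maintains an allocation $A$, a set $R\subseteq G$ of \emph{free} goods, a vector of levels $x\in\{0,\dots,X\}^n$, and a width $\omega\in\Z\cup\{\infty\}$. Goods outside $R$ are \emph{frozen} and never change owner. The window of agent $i$ is $[x_i,x_i+\omega]$.

At levels $y$, the \emph{bid} of agent $i$ for good $g$ is $a_{ig}-y_i$. When $R\neq\emptyset$, let
\[ z(y)=\max_{i\in N,\ g\in R}\ (a_{ig}-y_i) \]
be the highest bid for a free good. The following will hold before and after every phase.

\medskip\noindent{\bf Invariant:}
\begin{description}
\item[(I1)] $x_i\le\lambda_i(A_i)\le x_i+\omega$ for every agent $i$.
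\item[(I2)] $a_{ig}-x_i\ge a_{kg}-x_k+2$ whenever $g\in A_i\cap R$ and $k\ne i$.
\item[(I3)] If $R\ne\emptyset$, then $\phi(z(x))\le\omega$.
\end{description}

\subsection{Raising the levels}
\label{sec.raise}

Assume that the Invariant holds and $R\ne\emptyset$. Let $D=\prod_i\{x_i,\dots,X\}$. For $y\in D$ and $s\in\Z$, let
\[ P_i(s,y)=\{g\in R:\ a_{ig}-s>a_{kg}-y_k\ \text{ for all } k\ne i\}. \]
These are the free goods that agent $i$ wins outright if she uses level $s$ and the others use $y$. The highest level that she can support is
\[ H_i(y)=\max\big\{s\in\Z:\ \lambda_i\big((A_i\setminus R)\cup P_i(s,y)\big)\ge s\big\}. \]
The set $P_i(s,y)$ shrinks as $s$ grows. So the displayed condition holds exactly for $s\le H_i(y)$, and $H_i(y)\in\{0,\dots,X\}$ can be found by binary search. Define
\begin{equation}
\label{eq.F}
F_i(y)=\min\big\{H_i(y),\ \ x_i+\omega-\phi(z(y))\big\}.
\end{equation}
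The second term is the highest level at which a window of width $\phi(z(y))$ still fits inside the current window.

\begin{lemma}
\label{lem.F}
The map $F$ satisfies (\ref{eq.mono}) and maps $D$ into $D$.
\end{lemma}

\begin{proof}
Let $y'\le y+d\one$ with $d\ge0$. Then $P_i(s,y')\subseteq P_i(s-d,y)$ for every $s$, and so $H_i(y')\le H_i(y)+d$. Also $z(y')\ge z(y)-d$, so $\phi(z(y'))\ge\phi(z(y))-d$ by (\ref{eq.phi}). This proves (\ref{eq.mono}).

By (I2), $P_i(x_i,x)=A_i\cap R$. So $H_i(x)\ge x_i$ by (I1), and then $F(x)\ge x$ by (I3). For $y\in D$ we get $x\le F(x)\le F(y)\le X\one$.
\end{proof}

Let $y$ be a fixed point of $F$, found by Lemma \ref{lem.fixed}. Any fixed point will do. Put $z^*=z(y)$ and $\omega'=\phi(z^*)$. By (\ref{eq.F}), the new windows lie inside the old ones:
\begin{equation}
\label{eq.nested}
x_i\le y_i\qquad\text{and}\qquad y_i+\omega'\le x_i+\omega\qquad\text{for all } i.
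\end{equation}
Call agent $i$ \emph{tight} if $y_i=H_i(y)$, and \emph{capped} otherwise. A capped agent has $y_i+\omega'=x_i+\omega$. If $\omega=\infty$, every agent is tight.

\subsection{Reassigning the free goods}
\label{sec.reassign}

Let $\Gamma$ be the bipartite graph on $N\cup R$ in which $i$ is adjacent to $g$ if, at levels $y$, her bid for $g$ is within $1$ of the highest bid for $g$. Every free good has a neighbor, and every edge has a finite score.

\begin{lemma}
\label{lem.forest}
The graph $\Gamma$ is a forest.
\end{lemma}

\begin{proof}
Suppose that $i_1,g_1,\dots,i_k,g_k$ is a cycle, with $2\le k\le n$ and $i_{k+1}=i_1$. The levels cancel around the cycle, so
\[ \sum_{s=1}^k\big(a_{i_sg_s}-a_{i_{s+1}g_s}\big)=\sum_{s=1}^k\Big((a_{i_sg_s}-y_{i_s})-(a_{i_{s+1}g_s}-y_{i_{s+1}})\Big). \]
Each term on the right has absolute value at most $1$. Each score has dropped by an amount between $0$ and $6m$. Hence the same signed sum of initial scores has absolute value at most $n(6m+1)<Q$. But that sum is a nonzero multiple of $Q$.
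\end{proof}

We round along this forest, in the spirit of \cite{LST}.

\begin{lemma}
\label{lem.round}
In polynomial time we can give each free good to one of its neighbors in $\Gamma$, leaving the frozen goods in place, so that the resulting allocation $A'$ has the following properties.
\begin{enumerate}
\item[(a)] $\lambda_i(A'_i)\ge y_i$ for every agent $i$.
\item[(b)] If $i$ is tight, then either $\lambda_i(A'_i)\le y_i$, or $\lambda_i(A'_i\setminus\{g\})\le y_i$ for some $g\in A'_i\cap R$.
\item[(c)] If $i$ is capped, then $A'_i\subseteq A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_i=P_i(y_i,y)$ and $T_i=P_i(y_i+1,y)\subseteq S_i$. The sets $S_i$ are disjoint, and $S_i$ consists of neighbors of $i$. The set $T_i$ consists of exactly the goods whose only neighbor is $i$. Since $y_i\le H_i(y)$,
\begin{equation}
\label{eq.support}
\lambda_i\big((A_i\setminus R)\cup S_i\big)\ge y_i .
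\end{equation}

Root each tree of $\Gamma$ at an agent, and process the agents from the roots downwards. Agent $i$ does the following.
\begin{enumerate}
\item She starts with the bundle $(A_i\setminus R)\cup T_i$.
\item She adds her parent good, if it has been passed to her.
\item While her bundle has $\lambda_i<y_i$, she adds one more of her child goods that belongs to $S_i$.
\item She passes each remaining child good $g$ to a child of $g$. She chooses the child $k$ with $g\in S_k$ if there is one, and an arbitrary child otherwise.
\end{enumerate}
Step 4 is possible because a good without children lies in $T_i$. Every free good is assigned exactly once.

An agent $k$ keeps child goods only from $S_k$. So if the parent good of $i$ lies in $S_i$, it is passed to $i$. Thus all of $S_i$ is available to $i$, and by (\ref{eq.support}) Step 3 ends with (a) satisfied.

If $i$ is tight, then level $y_i+1$ is not supported, so her bundle after Step 1 has $\lambda_i\le y_i$. If she adds nothing more, the first alternative in (b) holds. Otherwise the second holds, with $g$ the last good that she adds.

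Finally, let $i$ be capped. By (\ref{eq.nested}), $y_k-x_k\le\omega-\omega'=y_i-x_i$ for all $k$. Consider a free good $g\in A_k$ with $k\ne i$. By (I2), agent $k$ outbids $i$ for $g$ by at least $2$ at levels $x$, and therefore also at levels $y$. So $g$ is not a neighbor of $i$, which proves (c).
\end{proof}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
{\bf Algorithm 1 (Solving a market with endowments)}
\begin{enumerate}
\item Initialization: set $R\leftarrow G$, $x\leftarrow 0$ and $\omega\leftarrow\infty$. Give each good to an agent with the highest score for it, and lower the scores of all other agents for that good by $3$.
\item \emph{(New Phase)} {\bf While} $R\ne\emptyset$ {\bf do:}
\begin{enumerate}
\item[(i)] Find a fixed point $y$ of the map (\ref{eq.F}). Let $z^*=z(y)$, and let $g^*$ be a free good whose highest bid at levels $y$ is $z^*$.
\item[(ii)] Compute $A'$ by Lemma \ref{lem.round}. Set $A\leftarrow A'$, $x\leftarrow y$ and $\omega\leftarrow\phi(z^*)$.
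\item[(iii)] Freeze $g^*$, i.e., set $R\leftarrow R\setminus\{g^*\}$.
\item[(iv)] For each $g\in R$, lower by $3$ the scores for $g$ of all agents other than its owner.
\end{enumerate}
\item Output $A$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}
\label{lem.inv}
The Invariant holds after Initialization and after every phase.
\end{lemma}

\begin{proof}
The claim is immediate after Initialization. Consider a phase. The lower bound in (I1) is Lemma \ref{lem.round}(a). For a tight agent, the upper bound follows from Lemma \ref{lem.round}(b) and Lemma \ref{lem.add}, since $\omega'\ge0$ and every bid for a free good is at most $z^*$. For a capped agent, Lemma \ref{lem.round}(c) gives
\[ \lambda_i(A'_i)\ \le\ \lambda_i(A_i)\ \le\ x_i+\omega\ =\ y_i+\omega' . \]

After Step (ii), the owner of a free good bids within $1$ of the highest bid. After Step (iv), she outbids everyone else by at least $2$, which is (I2). Steps (iii) and (iv) cannot increase $z(y)$, and $\phi$ is nondecreasing, which gives (I3).
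\end{proof}

\section{Analysis}
\label{sec.analysis}

For $1\le r\le m$, let $A^r$, $x^r$ and $\omega^r$ be the allocation, levels and width at the end of phase $r$. The output is $A^m$. We return to the original scale by putting
\[ t^r_i=e^{(x^r_i+1)/K}. \]
By (\ref{eq.nested}), $t_i^r$ is nondecreasing in $r$. By the definition of $\lambda_i$,
\begin{equation}
\label{eq.back}
\lambda_i(S)\le x_i^r\ \Rightarrow\ V_i(S)\le t_i^r,
\qquad\qquad
\lambda_i(S)\ge x_i^r\ \Rightarrow\ V_i(S)\ge e^{-\eta}t_i^r .
\end{equation}

\subsection{Stability}

\begin{lemma}
\label{lem.stable}
Every good is stable in $A^m$.
\end{lemma}

\begin{proof}
Let $g$ be the good frozen in phase $r$, and let $j$ be its owner. Take $z^*$ from that phase, and put $\alpha=e^{z^*/K}$ and $t_i=t_i^r$. We check the hypotheses of Lemma \ref{lem.test}.

By (I1) at termination and repeated use of (\ref{eq.nested}),
\[ x^r_i\ \le\ \lambda_i(A^m_i)\ \le\ x_i^r+\phi(z^*)\qquad\text{for all } i. \]
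So $V_i(A_i^m)\ge e^{-\eta}t_i$ by (\ref{eq.back}). By (\ref{eq.phi}),
\[ V_j(A^m_j)\ \le\ t_j\,e^{\phi(z^*)/K}\ \le\ e^{(E+4)/K}(1+\alpha)t_j\ \le\ e^{2\eta}(1+\alpha)t_j . \]

When $g$ was frozen, every bid for it was at most $z^*$, and the bid of $j$ was at least $z^*-1$. By (\ref{eq.score}), it follows that $v_{ig}\le e^{\eta}\alpha t_i$ for all $i$, and that $v_{jg}\ge e^{-(E+2)/K}\alpha t_j\ge e^{-2\eta}\alpha t_j$.
\end{proof}

\subsection{The Nash product}

For $g\in A_j^r$, whether free or frozen, define the price $p_g^r=v_{jg}/t_j^r$. If $g$ is free at the start of phase $r$, then it goes to an agent whose bid is within $1$ of the highest. For such a good, (\ref{eq.score}) gives
\begin{equation}
\label{eq.price}
v_{ig}/t_i^r\ \le\ e^{3\eta}\,p_g^r\qquad\text{for all } i .
\end{equation}
We use the potential function
\[ \Psi^r=\prod_{i\in N}t_i^r\ \prod_{g\in G}\max\{1,p_g^r\}. \]
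Bounding the Nash product through the product of the high prices is an idea of Cole and Gkatzelis \cite{CG}. We show that $\Psi^1$ is large and that $\Psi^r$ hardly decreases with $r$.

\begin{lemma}
\label{lem.upper}
Every allocation $B$ satisfies $\prod_iV_i(B_i)\le 2^ne^{3n\eta}\,\Psi^1$.
\end{lemma}

\begin{proof}
We drop the superscript $1$. For a bundle $S$, let
\[ \mu_i(S)=\frac{b_i}{t_i}+\sum_{g\in S}\min\{1,p_g\}. \]
In the first phase all agents are tight. By Lemma \ref{lem.round}(b) and (\ref{eq.back}), removing at most one good from $A_i$ brings $V_i$ down to at most $t_i$. Hence $\mu_i(A_i)\le2$, and so $\sum_i\mu_i(B_i)=\sum_i\mu_i(A_i)\le2n$.

All goods are free at the start of the first phase. Using (\ref{eq.price}) and $p_g=\min\{1,p_g\}\max\{1,p_g\}$, we get
\[ V_i(B_i)\ \le\ e^{3\eta}\,t_i\Big(\frac{b_i}{t_i}+\sum_{g\in B_i}p_g\Big)\ \le\ e^{3\eta}\,t_i\,\mu_i(B_i)\prod_{g\in B_i}\max\{1,p_g\}. \]
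Multiply over $i$. The AM--GM inequality gives $\prod_i\mu_i(B_i)\le2^n$, and the lemma follows.
\end{proof}

\begin{lemma}
\label{lem.lower}
$\prod_iV_i(A_i^m)\ge e^{-(n+3m^2)\eta}\,\Psi^1$.
\end{lemma}

\begin{proof}
We first claim that $A_i^r$ contains at most one good with $v_{ig}>t_i^r$. If $i$ is tight in phase $r$, this follows from Lemma \ref{lem.round}(b) and (\ref{eq.back}). If $i$ is capped, then $r>1$, $A_i^r\subseteq A_i^{r-1}$ and $t_i^r\ge t_i^{r-1}$, so it follows by induction.

Let $w_i^r$ be the largest value to $i$ of a good in $A_i^r$, or $0$ if this bundle is empty. The claim gives
\begin{equation}
\label{eq.psi}
\Psi^r=\prod_i\max\{t_i^r,w_i^r\}.
\end{equation}

Let $r<m$ and $g\in A_i^r$. Then $p_g^{r+1}\ge e^{-3\eta}v_{ig}/t_i^{r+1}$. For a free good this is (\ref{eq.price}), and a frozen good keeps its owner. Therefore
\[ \Psi^{r+1}\ \ge\ e^{-3m\eta}\prod_i\Big(t_i^{r+1}\prod_{g\in A_i^r}\max\Big\{1,\frac{v_{ig}}{t_i^{r+1}}\Big\}\Big)
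\ \ge\ e^{-3m\eta}\prod_i\max\{t_i^{r+1},w_i^r\}\ \ge\ e^{-3m\eta}\,\Psi^r . \]

Finally, $V_i(A_i^m)\ge e^{-\eta}\max\{t_i^m,w_i^m\}$ by (I1) and (\ref{eq.back}). So $\prod_iV_i(A_i^m)\ge e^{-n\eta}\Psi^m$ by (\ref{eq.psi}).
\end{proof}

\subsection{Running time and the main theorem}

\begin{theorem}
\label{thm.market}
Algorithm 1 solves any market with endowments in time polynomial in $n$, $m$ and $\log W$.
\end{theorem}

\begin{proof}
All goods are stable by Lemma \ref{lem.stable}. By Lemmas \ref{lem.upper} and \ref{lem.lower}, every allocation $B$ satisfies
\[ 2^n\prod_iV_i(A^m_i)\ \ge\ e^{-(4n+3m^2)\eta}\prod_iV_i(B_i)\ \ge\ \prod_iV_i(B_i)-(4n+3m^2)\eta W^n . \]
The subtracted term is less than $1$, so it can be dropped by integrality.

There are $m$ phases. All finite scores, levels and widths have $O(nm+n\log W)$ bits. Evaluating $F$ takes $n$ binary searches over $\{0,\dots,X\}$ and one evaluation of $\phi$. Each phase consists of one application of Lemma \ref{lem.fixed}, one of Lemma \ref{lem.round}, and at most $nm$ updates of scores.
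\end{proof}

Combining Theorem \ref{thm.market} with Lemma \ref{lem.reduce} and Theorem \ref{thm.gf}, we obtain our main result.

\begin{theorem}
\label{thm.main}
There is a deterministic algorithm which, given any number of agents with nonnegative additive valuations written in binary, computes a locally Nash-optimal allocation in polynomial time. This allocation is GF1A and GF1B, and its Nash welfare is at least half of the maximum.
\end{theorem}

\section{A Single Price Vector Does Not Suffice}
\label{sec.single}

An allocation is \emph{fractionally Pareto optimal} if its utility vector is not dominated by that of any fractional allocation. Suppose that one vector of positive levels $t$ makes the owner of every good a highest bidder for it. Then the allocation maximizes $\sum_iu_i(A_i)/t_i$, even among fractional allocations, and so it is fractionally Pareto optimal. The next example shows that an algorithm for GF1A cannot restrict itself to such allocations.

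\begin{theorem}
\label{thm.single}
There is an instance with three agents and positive values in which no fractionally Pareto optimal allocation is GF1A. In particular, none is locally Nash-optimal.
\end{theorem}

\begin{proof}
There is one large good, worth $300$ to everyone. There are also three disjoint sets $G_1,G_2,G_3$ of $16$ small goods each. A good in $G_i$ is worth $5$ to agent $i$ and $4$ to the other two agents.

Let $A$ be fractionally Pareto optimal. By symmetry, assume that agent $1$ holds the large good. Then $G_1\subseteq A_1$. Otherwise she could obtain a good of $G_1$ from its owner in return for a $4/300$ share of the large good, which helps her and leaves the owner indifferent. Hence $u_2(A_2)+u_3(A_3)\le160$.

For $i=2,3$, let $k_i=\lfloor(u_i(A_i)+4)/12\rfloor+1$. Then $k_2+k_3\le168/12+2=16$. Take $S=\{1,2,3\}$ and $T=\{1\}$. Let $B_2$ and $B_3$ be disjoint subsets of $G_1$ of sizes $k_2$ and $k_3$, and let $B_1$ be the rest of $A_1$. For $i=2,3$ and every $g_i\in B_i$,
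\[ 3u_i(B_i)=12k_i>u_i(A_i)+4=u_i(A_i\cup\{g_i\}). \]
Also $3u_1(B_1)\ge900>508=u_1(G)$. So $A$ violates GF1A.
\end{proof}

\section{Discussion}
\label{sec.discussion}

Our running time is polynomial, but its degree is inherited from Theorem \ref{thm.contraction} and is very large. The map (\ref{eq.F}) has much more structure than a general contraction. Can its fixed point be found by flow computations? A strongly polynomial algorithm would also be of interest, since we use the integrality of the values in an essential way.

The nesting of the windows relies on the fact that multiplying all levels by the same factor changes no good's highest bidder. It also relies on Lemma \ref{lem.test}, in which the same ratio $v_{ig}/t_i$ decides who wins a good and measures how large the good is. When the agents have unequal weights in the Nash product, these two quantities differ. We do not know the complexity of finding a local optimum in that case, or more generally for a sum of concave functions of additive utilities.

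Finally, when all agents can get positive utility, a global maximum of the Nash product is both locally Nash-optimal and Pareto optimal. Can an allocation with these two properties be found in polynomial time? By Theorem \ref{thm.single}, its Pareto optimality could not always be certified by prices.

\end{document}
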